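\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\M}{\mathbb M}
\newcommand{\eq}{\mathrm{eq}}
\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\iind}{\ind^{\!\!I}}
\newcommand{\kind}{\ind^{\!\!\textnormal{K}}}
\newcommand{\kdind}{\ind^{\!\!\textnormal{Kd}}}

\title{A direct proof of NSOP$_1$ for generic incidence structures}
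\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conant and Kruckman proved that the theory $T_{m,n}$ of existentially closed $K_{m,n}$-free incidence structures is NSOP$_1$, and gave a combinatorial description of its Kim independence. We give a short proof of their theorem, for all $m,n\geq 1$, directly from the definitions. It uses no general results about NSOP$_1$ theories, and all of its amalgamation arguments reduce to one observation about the free amalgam of two structures. We also recover the failure of simplicity for $m,n\geq 2$, and weak elimination of imaginaries.
\end{abstract}

\section{Introduction}

A generic theory is usually shown to be NSOP$_1$ in an indirect way. One guesses an independence relation, checks a list of axioms, and applies the criterion of Chernikov and Ramsey~\cite{CR} and Kaplan and Ramsey~\cite{KR}. The criterion rules out SOP$_1$ and identifies the relation as Kim independence. When the theory has sufficiently flexible amalgamation, however, it can be quicker to prove these two conclusions than to check the axioms.

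We show that this is the case for incidence structures omitting $K_{m,n}$, the configuration of $m$ points all lying on each of $n$ lines. Conant and Kruckman~\cite{CK} showed that the theory of these structures has a model companion $T_{m,n}$, which for $m=n=2$ is the theory of existentially closed projective planes. Their main theorem~\cite[Theorem 4.11]{CK} states that $T_{m,n}$ is NSOP$_1$, and that over a model $M$, both Kim forking independence and Kim dividing independence of $a$ from $b$ amount to the following condition: no element of $\acl(Ma)\setminus M$ is equal or incident to an element of $\acl(Mb)\setminus M$. In Section~\ref{sec:axioms}, we construct $T_{m,n}$ and describe its algebraically closed sets (Proposition~\ref{prop:basic}). In Section~\ref{sec:ind}, we prove the theorem (Theorem~\ref{thm:main}). Only textbook model theory is assumed.

The proof in~\cite{CK}, which is the only earlier proof known to us, has three parts. The independence theorem is proved by a case analysis of where a copy of $K_{m,n}$ could lie in an amalgam of three structures~\cite[Lemma 4.10]{CK}. Strong finite character and witnessing are proved by constructing a formula that detects dependence~\cite[Fact 4.7, Lemma 4.8]{CK}. The conclusion then comes from the general theory in~\cite{KR}, namely the axiomatic criterion and the equality of Kim forking and Kim dividing.

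Our starting point is that a free amalgam of two $K_{m,n}$-free structures is $K_{m,n}$-free as soon as the base is closed in \emph{one} of the factors (Lemma~\ref{lem:free}). The argument for this already occurs in the proofs of~\cite[Theorem 2.8, Proposition 2.9]{CK}. We apply it to a base which generates the other factor, and this lets us build the required amalgam one piece at a time, without the case analysis (Lemma~\ref{lem:amalg}). The same construction handles an entire Morley sequence and gives the extension property. Together with a finiteness argument for invariant types (Lemma~\ref{lem:inv}), it is all that the theorem requires. No witnessing formula is constructed, and nothing from the general theory is quoted.

Finally, our treatment of the SOP$_1$ tree is a shortened form of a known argument. The extraction of two parallel sequences from the tree is due to Chernikov and Ramsey~\cite[Section 5]{CR}, and their ultrafilter limits are used by Kaplan and Ramsey~\cite[Section 3.2]{KR}. We work in a countable model containing the tree, as Hanson~\cite{Ha} does for the comb tree property, so that Skolemization and indiscernible arrays are not needed. We make no use of the equalities NSOP$_1$ $=$ NSOP$_2$ $=$ NSOP$_3$ of Mutchnik~\cite{Mu} and Chernikov~\cite{Ch}. Ordinary dividing in $T_{m,n}$, for which see~\cite{CK} and the corrections in~\cite{CK2}, also plays no role.

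\section{Axiomatization and algebraic closure}\label{sec:axioms}

Fix $m,n\geq 1$. An \emph{incidence structure} is a bipartite graph whose two sorts, the \emph{points} and the \emph{lines}, are named by predicates. Incident elements are also called \emph{neighbors}. Set $t(v)=n$ if $v$ is a point, and $t(v)=m$ if $v$ is a line. Thus each element $v$ of $K_{m,n}$ has exactly $t(v)$ neighbors. The definitions and results of this section come from~\cite[Section 2]{CK}, and we include short proofs.

\begin{definition}
Let $Y$ be a $K_{m,n}$-free incidence structure. A subset $Z$ is \emph{closed in $Y$} if each $v\in Y\setminus Z$ has fewer than $t(v)$ neighbors in $Z$. We call $Y$ \emph{complete} if any $m$ distinct points have exactly $n-1$ common neighbors, and any $n$ distinct lines have exactly $m-1$ common neighbors.
\end{definition}

Three facts are immediate. A closed subset of a complete structure is complete. A complete structure is closed in each of its $K_{m,n}$-free extensions. An algebraically closed subset of a $K_{m,n}$-free structure is closed, since $m$ points, or $n$ lines, have only finitely many common neighbors.

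If $X$ and $Y$ intersect in a common substructure $Z$, their \emph{free amalgam} $X\oplus_Z Y$ is the structure on $X\cup Y$ whose incidences are those of $X$ and those of $Y$.

\begin{lemma}\label{lem:free}
If $X$ and $Y$ are $K_{m,n}$-free and $Z$ is closed in $Y$, then $X\oplus_Z Y$ is $K_{m,n}$-free.
\end{lemma}
\begin{proof}
A copy of $K_{m,n}$ would contain some $u\in X\setminus Z$ and some $v\in Y\setminus Z$. These are not incident, so they have the same sort. The $t(v)$ neighbors of $v$ in the copy are then neighbors of $u$ as well, so they lie in $X\cap Y=Z$. This is impossible, as $Z$ is closed in $Y$.
\end{proof}

Let $T_{m,n}$ be the theory of complete $K_{m,n}$-free structures $M$ satisfying the following \emph{extension axioms}: if $B$ is finite and $K_{m,n}$-free, and $A$ is closed in $B$, then every embedding $A\to M$ extends to an embedding $B\to M$. For a monster model $\M$, the notation $A\subset\M$ indicates a small subset.

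\begin{proposition}\label{prop:basic}
The theory $T_{m,n}$ is complete, and is the model companion of the theory of $K_{m,n}$-free incidence structures. Moreover, if $A\subset\M\models T_{m,n}$ is closed, then:
\begin{enumerate}[$(a)$]
\itemsep0em
\item every small $K_{m,n}$-free extension of $A$ embeds in $\M$ over $A$;
\item every embedding $A\to\M$ is a partial elementary map;
\item $A=\acl(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M$ be an existentially closed $K_{m,n}$-free structure. It satisfies the extension axioms, by Lemma~\ref{lem:free} applied to $M\oplus_A B$. If some $m$ points of $M$ had fewer than $n-1$ common neighbors, we could add a line through just these points without creating a $K_{m,n}$, contrary to existential closedness. The same applies to $n$ lines, so $M\models T_{m,n}$. Hence every $K_{m,n}$-free structure embeds in a model of $T_{m,n}$.

Let $\M$ and $\M'$ be $\kappa$-saturated models of $T_{m,n}$, with $\kappa$ uncountable, and read ``small'' as ``of size less than $\kappa$''. A closed $A\subset\M$ is complete, and so is closed in any $K_{m,n}$-free extension $B$. Then $A\cap B_0$ is closed in $B_0$ for every finite $B_0\subseteq B$, and $(a)$ follows from the extension axioms by saturation.

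An embedding of a closed $A\subset\M$ into $\M'$ has complete, and hence closed, image. By $(a)$ in $\M'$, it extends to $\acl(Ac)$ for any $c\in\M$. The same holds with the two models exchanged. So the isomorphisms between small closed subsets of $\M$ and $\M'$ form a back-and-forth system, and are therefore elementary. This proves $(b)$. Taking $A$ to be empty shows that $T_{m,n}$ is complete. Taking $A$ to be a model, with $\kappa$ large enough, shows that $T_{m,n}$ is model complete.

For $(c)$, let $B=\acl(A)$, and let $B'$ be a copy of $B$ over $A$ with $B'\cap B=A$. By Lemma~\ref{lem:free} and $(a)$, we may embed $B'\oplus_A B$ in $\M$ over $B$. Then $B'\subseteq\acl(A)=B$ by $(b)$. So $B'=A$, and thus $B=A$.
\end{proof}

\section{Independence in $T_{m,n}$}\label{sec:ind}

From now on we work in a monster model $\M\models T_{m,n}$. Models are small elementary substructures of $\M$, and tuples may have any small length. Section~\ref{sub:lemmas} contains two lemmas, from which the main theorem is deduced in Section~\ref{sub:main}. Section~\ref{sub:more} treats simplicity and imaginaries.

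\subsection{Amalgamation and invariant types}\label{sub:lemmas}

We begin with the independence relation of~\cite[Definition 4.5]{CK}.

\begin{definition}
Two sets \emph{touch} if an element of one is equal or incident to an element of the other. We write $a\iind_C b$ if $\acl(Ca)\setminus\acl(C)$ and $\acl(Cb)\setminus\acl(C)$ do not touch.
\end{definition}

\begin{lemma}\label{lem:amalg}
Let $C=\acl(C)\subset\M$ and $1\leq\lambda\leq\omega$. For $i<\lambda$, suppose $a_i\equiv_C a_0$ and $a_i\iind_C b_i$, and set $B_i=\acl(Cb_i)$. Assume $B_i\cap B_j=C$ whenever $i\neq j$. Then for any $D\subset\M$, there is $a'$ such that $a'\iind_C D$ and $a'\equiv_{Cb_i}a_i$ for all $i<\lambda$.
\end{lemma}
\begin{proof}
Let $N=\acl(CDb_{<\lambda})$. For each $i$, form an abstract copy $X_i$ of $\acl(Ca_ib_i)$ over $B_i$, using new elements outside $B_i$. Identify the copies of the structures $\acl(Ca_i)$ with a single structure $A$, along isomorphisms over $C$ which send all the $a_i$ to one tuple $a'$. Since $\acl(Ca_i)\cap B_i=C=B_i\cap B_j$, we obtain
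\[
A\cap N=C,\qquad X_i\cap N=B_i,\qquad X_i\cap X_j=A\quad(i\neq j).
\]
Let $U$ be the union of the pieces $N$ and $X_i$, with no further incidences. Any two pieces agree on their intersection, so each is a substructure of $U$. Note that:
\begin{enumerate}[$(1)$]
\itemsep0em
\item An element of $X_i\setminus(A\cup B_i)$ lies in no other piece, so all its neighbors are in $X_i$.
\item There is no incidence between $A\setminus C$ and $N\setminus C$. Such an incidence would lie in some $X_i$, and so would contradict $a_i\iind_C b_i$.
\end{enumerate}

We show by induction that $U_i=N\cup A\cup\bigcup_{j<i}X_j$ is $K_{m,n}$-free. By $(2)$, $U_0=A\oplus_C N$, so Lemma~\ref{lem:free} gives the base case. By $(1)$,
\[
U_{i+1}=X_i\oplus_{A\cup B_i}U_i,
\]
so by the same lemma it suffices to show that $A\cup B_i$ is closed in $U_i$. Fix $v\in U_i\setminus(A\cup B_i)$, and let $S$ be its set of neighbors in $A\cup B_i$. If $v\in N$, then $S\subseteq B_i$ by $(2)$, and $B_i$ is closed in $N$. Otherwise $v\in X_j\setminus(A\cup B_j)$ for some $j<i$. Then $S\subseteq X_i\cap X_j=A$ by $(1)$, and $A$ is closed in $X_j$. Either way $|S|<t(v)$, as required.

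So $U$ is $K_{m,n}$-free, and by Proposition~\ref{prop:basic}$(a)$ we may embed it in $\M$ over $N$. By Proposition~\ref{prop:basic}$(b)$, the isomorphisms $\acl(Ca_ib_i)\to X_i$ are now elementary. Thus $a'\equiv_{Cb_i}a_i$ and $A=\acl(Ca')$. Finally, $A\cap N=C$ and $(2)$ give $a'\iind_C D$.
\end{proof}

\begin{remark}\label{rem:use}
The case $\lambda=2$ gives the independence theorem~\cite[Lemma 4.10]{CK}, and $U$ is then essentially the structure built there. The difference lies in amalgamating over $A\cup B_i$, which need not be closed in $X_i$.

We will apply the lemma when $a\iind_C b$ and every $b_i$ realizes $\tp(b/C)$. Choosing $a_i$ with $a_ib_i\equiv_C ab$, we obtain $a'$ such that $a'b_i\equiv_C ab$ for all $i$ (compare~\cite[Proposition 4.13]{CK}).
\end{remark}

Let $M$ be a model. A global type is \emph{$M$-invariant} if it is fixed by $\Aut(\M/M)$. Any ultrafilter limit of global types of tuples from $M$ is $M$-invariant, and every type over $M$ extends to such a limit, namely a coheir.

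\begin{lemma}\label{lem:inv}
If $q$ is a global $M$-invariant type and $b\models q|_{Ma}$, then $a\iind_M b$.
\end{lemma}
\begin{proof}
Let $N\supseteq Ma$ be an $|M|^+$-saturated model. The conclusion depends only on $\tp(b/Ma)$, so we may assume $b\models q|_N$. Each element of $N\setminus M$ has infinitely many $M$-conjugates in $N$, and by invariance these all have the same type over $Mb$. Therefore:
\begin{equation}\tag{$*$}
\text{if $W\subseteq\M$ is $Mb$-definable and $W\cap N$ is finite, then $W\cap N\subseteq M$.}
\end{equation}
Fix $v\in\acl(Mb)\setminus M$, and let $V$ be its finite set of conjugates over $Mb$. Since $V$ is disjoint from $M$, it is disjoint from $N$ by $(*)$. Since $N$ is closed, the elements of $V$ have only finitely many neighbors in $N$. These lie in $M$, again by $(*)$. So $v$ does not touch $N\setminus M$, which contains $\acl(Ma)\setminus M$.
\end{proof}

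\subsection{NSOP$_1$ and Kim independence}\label{sub:main}

We recall the definition of SOP$_1$ from~\cite{DS}, and the independence relations of~\cite{KR} in the form used in~\cite[Definition 4.2]{CK}. Concatenation of binary strings is written as juxtaposition.

\begin{definition}
A formula $\varphi(x,y)$ has \emph{SOP$_1$} if there are tuples $(b_\eta)_{\eta\in2^{<\omega}}$ such that the formulas $\varphi(x,b_\eta)$ along any branch are jointly consistent, while $\varphi(x,b_{\eta1})\wedge\varphi(x,b_\nu)$ is inconsistent whenever $\nu$ extends $\eta0$. A theory is \emph{NSOP$_1$} if no formula has SOP$_1$.
\end{definition}

\begin{definition}
Let $M$ be a model. A \emph{Morley sequence in $\tp(b/M)$} is a sequence $(b_i)_{i<\omega}$ such that, for some global $M$-invariant $q\supseteq\tp(b/M)$, we have $b_i\models q|_{Mb_{<i}}$ for all $i$.
\begin{enumerate}
\itemsep0em
\item $a\kdind_M b$ means that for every such sequence, some $a'$ satisfies $a'b_i\equiv_M ab$ for all $i$.
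\item $a\kind_M b$ means that for every tuple $c$, some $a'\equiv_{Mb}a$ satisfies $a'\kdind_M bc$.
\end{enumerate}
\end{definition}

\begin{theorem}[Conant--Kruckman]\label{thm:main}
For all $m,n\geq1$, the theory $T_{m,n}$ is NSOP$_1$, and the relations $\iind$, $\kind$, and $\kdind$ agree over models.
\end{theorem}
\begin{proof}
\emph{NSOP$_1$.} Suppose $(b_\eta)$ witnesses SOP$_1$ for $\varphi(x,y)$. Let $M$ be a countable model containing this tree, and list the formulas over $M$ in the variables $y$ as $\theta_0,\theta_1,\ldots$. Let $\eta_0$ be the empty string. Given $\eta_i$, use pigeonhole to find $k<\ell$ such that
\[
c_i:=b_{\eta_i0^k1}\qquad\text{and}\qquad d_i:=b_{\eta_i0^\ell1}
\]
agree on $\theta_0,\ldots,\theta_i$, and set $\eta_{i+1}=\eta_i0^\ell1$. The $d_i$ lie along one branch, so some $a$ satisfies $\varphi(a,d_i)$ for all $i$. For $j>i$, the index of $c_j$ extends $\eta_i0^k0$. So the formulas $\varphi(x,c_i)$ are pairwise inconsistent.

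Let $p$ and $q$ be the limits of $\tp(c_i/\M)$ and $\tp(d_i/\M)$ along the same nonprincipal ultrafilter on $\omega$. They are $M$-invariant, and $p|_M=q|_M$ by construction. Choose
\[
c\models p|_M,\qquad c'\models p|_{Mc},\qquad d\models q|_{Ma}.
\]
Then $\varphi(a,d)$ holds. By the choice of $c$, the formula $\varphi(x,c)\wedge\varphi(x,c_i)$ is inconsistent for every $i$. By the choice of $c'$, so is $\varphi(x,c)\wedge\varphi(x,c')$. But $a\iind_M d$ and $c\iind_M c'$ by Lemma~\ref{lem:inv}, and $c\equiv_M c'\equiv_M d$. So Lemma~\ref{lem:amalg} gives $a'$ with $a'c\equiv_M a'c'\equiv_M ad$. This $a'$ satisfies $\varphi(x,c)\wedge\varphi(x,c')$, a contradiction.

\medskip
Now let $M$ be any model. Clearly $\kind$ implies $\kdind$ over $M$, so two implications remain.

\medskip
\emph{$\iind$ implies $\kind$.} By Lemma~\ref{lem:inv}, the terms of a Morley sequence over $M$ are pairwise $\iind$-independent over $M$. So Lemma~\ref{lem:amalg} with $\lambda=\omega$ shows that $\iind$ implies $\kdind$ over $M$. Given $a\iind_M b$ and any $c$, the same lemma with $\lambda=1$ provides $a'\equiv_{Mb}a$ such that $a'\iind_M bc$, and hence $a'\kdind_M bc$.

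\medskip
\emph{$\kdind$ implies $\iind$.} Suppose $a\kdind_M b$, and take a Morley sequence $(b_i)_{i<\omega}$ in $\tp(b/M)$. After moving it by an automorphism over $M$, we may assume $b_i\equiv_{Ma}b$ for all $i$. The sets $E_i=\acl(Mb_i)\setminus M$ are pairwise disjoint by Lemma~\ref{lem:inv}. Let $N=\acl(Mb_{<\omega})$.

Each element $v\notin M$ touches only finitely many $E_i$. If $v\notin N$, this is because $v$ has finitely many neighbors in $N$. If $v\in N$, then $v\in\acl(Mb_{<k})$ for some $k$, and Lemma~\ref{lem:inv} shows that $v$ does not touch $E_i$ for $i\geq k$.

Now fix $v\in\acl(Ma)\setminus M$, and let $V$ be its finite set of conjugates over $Ma$. Then $V$ does not touch $E_i$ for some $i$. An automorphism over $Ma$ sending $b_i$ to $b$ preserves $V$, so $V$ does not touch $\acl(Mb)\setminus M$. Thus $a\iind_M b$.
\end{proof}

\subsection{Simplicity and imaginaries}\label{sub:more}

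We end with two companion results from~\cite{CK}. The first shows that Theorem~\ref{thm:main} cannot be improved to simplicity. Its proof combines a variant of the configuration in~\cite[Proposition 4.18]{CK} with the reduction to $m=n=2$ in~\cite[Lemma 3.2]{CK}. Recall that a formula has \emph{TP$_2$} if it has an $\omega\times\omega$ array of instances in which each row is pairwise inconsistent, while any choice of one instance from each row is consistent.

\begin{proposition}
For $m,n\geq2$, the theory $T_{m,n}$ has TP$_2$, and so is not simple.
\end{proposition}
\begin{proof}
Let $\Gamma$ have points $a_\sigma$, $w_{\sigma,i}$, and $b_{i,j}$, for $\sigma\in\omega^\omega$ and $i,j<\omega$. Its lines, given as sets of points, are
\begin{align*}
c_i&=\{w_{\sigma,i}:\sigma\in\omega^\omega\}, & \ell_\sigma&=\{w_{\sigma,i}:i<\omega\},\\
d&=\{b_{i,j}:i,j<\omega\}, & z_{\sigma,i}&=\{a_\sigma,w_{\sigma,i},b_{i,\sigma(i)}\}.
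\end{align*}
Any two lines share at most one point, so $\Gamma$ is $K_{2,2}$-free. Add a set $E$ of $m-2$ points and $n-2$ lines, each incident to all elements of $\Gamma\cup E$ of the opposite sort. The result is $K_{m,n}$-free, so we may take it to be a substructure of $\M$.

Let $\Pi\supseteq\Gamma$ be the definable set of elements outside $E$ which are incident to all elements of $E$ of the opposite sort. Then $\Pi$ is $K_{2,2}$-free. So there is a definable partial operation $*$ sending two distinct elements of $\Pi$ to their common neighbor in $\Pi$, when there is one. We have
\[
((\ell_\sigma*c_i)*a_\sigma)*d=b_{i,\sigma(i)}.
\]
Hence the formulas $((x_1*c_i)*x_2)*d=b_{i,j}$, with rows indexed by $i$, witness TP$_2$.
\end{proof}

The second result is~\cite[Theorem 4.29]{CK}. The witnessing formulas used in its original proof can be replaced by the following lemma of P.~M.~Neumann.

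\begin{fact}[\cite{Ne}]\label{fact:neumann}
Suppose a group $G$ acts on a set with no finite orbits. Then for any finite subsets $V$ and $W$, there is $g\in G$ with $gV\cap W=\emptyset$.
\end{fact}

The last paragraph of the next proof is the argument of Hrushovski~\cite{Hr}, in the form due to Montenegro and Rideau~\cite{MR}, which is also used in~\cite{CK}.

\begin{proposition}
The theory $T_{m,n}$ weakly eliminates imaginaries. That is, if $e\in\M^{\eq}$ and $C=\acl^{\eq}(e)\cap\M$, then $e\in\dcl^{\eq}(C)$.
\end{proposition}
\begin{proof}
The group $G=\Aut(\M/\acl^{\eq}(e))$ has no finite orbits on $\M\setminus C$. Let $V,W\subseteq\M\setminus C$ be finite. By Fact~\ref{fact:neumann}, there are pairwise disjoint translates $(g_iV)_{i<\omega}$. By the same fact and compactness, some translate $hW$ avoids the closed set $\acl(\bigcup_i g_iV)$. Then $hW$ touches only finitely many $g_iV$, so some $h^{-1}g_iV$ does not touch $W$. By compactness, it follows that for any tuples $a$ and $b$, there is $g\in G$ with $g(b)\iind_C a$.

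Write $e=f(a)$, with $a$ a real tuple and $f$ a $\emptyset$-definable function, and fix $\sigma\in\Aut(\M/C)$. Choose $G$-conjugates $b$ of $\sigma(a)$ and $c$ of $a$, with $b\iind_C a$ and $c\iind_C a$. Since $b\equiv_C a$, Lemma~\ref{lem:amalg} gives $c'$ with $c'a\equiv_C c'b\equiv_C ca$. From $f(c)=f(a)$ we get $f(b)=f(c')=f(a)=e$. As $G$ fixes $e$, this yields $\sigma(e)=f(\sigma(a))=e$.
\end{proof}

\end{document}
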